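\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\scr}{\mathscr{S}}

\title{A Short Proof of the Scramble Number Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the definitions, that the scramble number of a graph lies between its treewidth and its gonality. The gonality bound comes from splitting one function into its positive and negative parts, and needs no reduced divisors or chains of firing sets. The treewidth bound comes from splicing two tree decompositions, and needs neither the Seymour--Thomas duality theorem nor Menger's theorem.
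\end{abstract}

\maketitle

\section{Introduction}

In \cite{dbG}, van Dobben de Bruyn and Gijswijt prove that the treewidth $\tw(G)$ of a graph is at most its gonality $\gon(G)$. In \cite{HJJS}, Harp, Jackson, Jensen, and Speeter sharpen this by inserting a third invariant, the \emph{scramble number} $\sn(G)$, whose definition is recalled in \S~\ref{Sec:TW}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{HJJS}}]
\label{Thm:Main}
Every connected graph $G$ satisfies
\[
\tw(G) \leq \sn(G) \leq \gon(G).
\]
\end{theorem}

The first inequality is Corollary~\ref{Cor:TW} and the second is Theorem~\ref{Thm:Gon}. Each rests on a single lemma, and neither uses any outside result. In both, we take two objects that fail to meet different members of a scramble and combine them into a better one.

In \cite{HJJS}, the second inequality is proved by passing to a reduced divisor, breaking the passage into a chain of firing sets, and locating two critical indices in the chain. The extension to higher rank in \cite{Cenek} also goes through reduced divisors. We replace all of this with the observation that if $D' = D + \Delta f$, then
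\[
D + \Delta f^+ = D' + \Delta f^- .
\]
One elementary lemma, applied to each side, shows that this divisor is effective and tells us where its chips are. The extremal choice of $D$ is taken from \cite{dbG}. That truncating $f$ preserves effectivity is well known \cite{HMY}. The closest precedent is \cite[Theorem~2.2]{AK}, where Amini and Kool truncate at the same level as we do in order to treat pairwise intersecting subsets of a metric graph. Their argument uses reduced divisors and a case analysis of level sets, both of which the identity above makes unnecessary.

The first inequality is deduced in \cite{HJJS} from the duality theorem of Seymour and Thomas \cite{ST}, together with a lemma of \cite{dbG} on edge cuts in brambles. We prove it directly, adapting Mazoit's proof of the duality theorem \cite{Mazoit}, from which we borrow the use of a minimal upward closed family and the way bags are modified. Our thin sets are a form of the torso tree decompositions of \cite{KL}, and Lemma~\ref{Lem:Splice} is related to the pulling arguments of \cite{BD, KL}. The difference is that we splice across a separator made of both vertices and edges, crossing the edges by a sequence of bags as in \cite{BDGS}, so brambles never arise. In place of Menger's theorem we use the minimality of the separator, in the spirit of \cite{AMNT}. For readers content to assume the duality theorem, Remark~\ref{Rem:Bramble} reduces this half to one paragraph.

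\section{Preliminaries}

Throughout, $G$ is a finite connected graph with vertex set $V$. Parallel edges are allowed and loops are not. A subset of $V$ is \emph{connected} if it is nonempty and induces a connected subgraph, and we identify components with their vertex sets. We let $A^c = V \smallsetminus A$, and $E(A,B)$ denotes the set of edges joining $A$ to $B$.

A \emph{tree decomposition} consists of a tree $T$ and a \emph{bag} $B_t \subseteq V$ for each node $t$, subject to two conditions: the ends of each edge lie in a common bag, and the nodes whose bags contain a given vertex $v$ form a nonempty subtree $T_v$. The \emph{treewidth} is the least $k$ for which some tree decomposition has all bags of size at most $k+1$. Since $T_u$ meets $T_v$ whenever $u$ and $v$ are adjacent, the nodes whose bags meet a given connected set form a subtree.

A \emph{divisor} is a function $D \colon V \to \mathbb{Z}$, and its \emph{degree} is the sum of its values. It is \emph{effective} if $D \geq 0$, in which case $\Supp(D) = \{ v \mid D(v) > 0\}$. For $f \colon V \to \mathbb{Z}$, put
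\[
\Delta f(v) = \sum_{\text{edges } vw} \big( f(w) - f(v) \big).
\]
The divisor $D + \Delta f$ is the result of firing each vertex $v$ a total of $f(v)$ times, and is said to be \emph{equivalent} to $D$. It has the same degree as $D$, and is unchanged if a constant is added to $f$. A divisor has \emph{positive rank} if every vertex $v$ lies in the support of some equivalent effective divisor. (The equivalent definition in \cite{HJJS} names such a divisor, the $v$-reduced one.) The \emph{gonality} is the least degree of a divisor of positive rank.

\section{Treewidth and Scrambles}
\label{Sec:TW}

We first recall the invariant of \cite{HJJS}.

\begin{definition}
A \emph{scramble} $\scr$ is a collection of connected subsets of $V$, called \emph{eggs}. A \emph{hitting set} is a set of vertices meeting every egg. The \emph{order} $\Vert \scr \Vert$ is the largest $k$ such that
\begin{enumerate}
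\item every hitting set has at least $k$ vertices, and
\item $\vert E(A,A^c) \vert \geq k$ whenever $A$ and $A^c$ each contain an egg.
\end{enumerate}
The \emph{scramble number} $\sn(G)$ is the largest order of a scramble.
\end{definition}

For the rest of this section, let $k = \sn(G)$.

\begin{definition}
A set $X \subseteq V$ is \emph{thin} if $G$ has a tree decomposition in which every bag contains at most $k+1$ vertices of $X$, and every vertex outside $X$ lies in only one bag.
\end{definition}

Using a single bag, we see that every set of at most $k+1$ vertices is thin. Our goal is to show that $V$ is thin.

Given disjoint connected sets $E$ and $E'$, a \emph{split} is a partition $(P,S,P')$ of $V$ with $E \subseteq P$ and $E' \subseteq P'$, where $S$ may be empty. Its \emph{cost} is $\vert S \vert + \vert E(P,P') \vert$.

\begin{lemma}
\label{Lem:Splice}
Let $X$ and $X'$ be thin, and let $E$ and $E'$ be disjoint components of $G-X$ and $G-X'$, respectively. Suppose that $(P,S,P')$ is a split of minimum cost, and that this cost is at most $k$. List the edges in $E(P,P')$ as $u_1v_1, \ldots, u_mv_m$, with $u_i \in P$. Then
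\[
Y = (X \cap P') \cup (X' \cap P) \cup S \cup \{ u_1, v_1, \ldots, u_m, v_m \}
\]
is thin.
\end{lemma}

\begin{proof}
Let $R = S \cup \{ v_1, \ldots, v_m \}$. Take a tree decomposition $(T,(B_t))$ showing that $X$ is thin, and a node $x$ whose bag meets $E$. Delete $P$ from every bag, and add each $r \in R$ to the bags on the path from $x$ to $T_r$. The new bags $B^*_t$ form a tree decomposition of $G-P$ with $R \subseteq B^*_x$, in which each vertex outside $Y$ still lies in only one bag.

We claim that $\vert B^*_t \cap Y \vert \leq \vert B_t \cap X \vert$ for every node $t$. Let
\[
L = B_t \cap X \cap P \quad \text{and} \quad N = (B^*_t \cap Y) \smallsetminus (B_t \cap X) \subseteq R
\]
be the vertices lost from this count and the vertices new to it. We must show that $\vert N \vert \leq \vert L \vert$. Let $Q$ be the component of $G[P \smallsetminus L]$ containing $E$.

No vertex $r \in N$ has a neighbor in $Q$. Otherwise, $K = Q \cup \{ r \}$ is connected and disjoint from $B_t \cap X$. It meets $B_t$, because it meets $B_x$ and $t$ lies on a path from $x$ to a node of $T_r$. A vertex of $K \cap B_t$ is outside $X$, so it lies in no other bag, and all of its neighbors are in $B_t$. By connectivity $K \subseteq B_t$, so $K$ avoids $X$. This is impossible, as $K$ properly contains the component $E$ of $G-X$.

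Now consider the split with first part $Q$ and middle part $L \cup (S \smallsetminus N)$. By the previous paragraph, every edge from $Q$ to the third part is an edge $u_iv_i$ with $v_i \notin N$. This split therefore has cost at most
\[
\vert L \vert + \vert S \smallsetminus N \vert + \vert \{ i \mid v_i \notin N \} \vert \leq \vert L \vert + \vert S \vert + m - \vert N \vert .
\]
Since the minimum cost is $\vert S \vert + m$, the claim follows.

In the same way, $X'$ yields a tree decomposition of $G-P'$ with $S \cup \{ u_1, \ldots, u_m \}$ in the bag of a node $x'$. Join $x'$ to $x$ by a path with $m$ interior nodes, whose bags are, in order,
\[
S \cup \{ v_1, \ldots, v_i \} \cup \{ u_i, \ldots, u_m \}, \qquad i = 1, \ldots, m.
\]
These bags are subsets of $Y$ of size at most $\vert S \vert + m + 1 \leq k+1$, and they cover the edges $u_iv_i$. Along the path from $x'$ to $x$, each $u_j$ occupies an initial segment, each $v_j$ a final segment, and $S$ the whole path. We thus have a tree decomposition of $G$ showing that $Y$ is thin.
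\end{proof}

\begin{theorem}
\label{Thm:Thin}
Every scramble has a thin hitting set.
\end{theorem}

\begin{proof}
Call a scramble \emph{closed} if every connected set containing an egg is an egg. Adding these sets to a scramble does not change its hitting sets, so if the theorem fails, there is a closed counterexample $\scr$ with as few eggs as possible. It has no hitting set of size at most $k$, since such a set is thin. As $\Vert \scr \Vert \leq k$, there must be a set $A$ with $\vert E(A,A^c) \vert \leq k$ and eggs $E \subseteq A$ and $E' \subseteq A^c$. Take both eggs to be minimal under inclusion.

Then $\scr \smallsetminus \{ E \}$ is closed, so it has a thin hitting set $X$. This set misses $E$ but meets every connected set properly containing $E$, so $E$ is a component of $G-X$. Choose $X'$ for $E'$ in the same way. The split $(A, \emptyset, A^c)$ has cost at most $k$, so Lemma~\ref{Lem:Splice} provides a split $(P,S,P')$ and a thin set $Y$. An egg inside $P'$ is not $E$, so it meets $X \cap P'$. Likewise, an egg inside $P$ meets $X' \cap P$. Any other egg meets $S$ or contains both ends of some edge $u_iv_i$. Hence $Y$ is a thin hitting set for $\scr$, a contradiction.
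\end{proof}

\begin{corollary}
\label{Cor:TW}
We have $\tw(G) \leq \sn(G)$.
\end{corollary}

\begin{proof}
The only hitting set for the scramble of all singletons is $V$. Thus $V$ is thin, which means that $\tw(G) \leq k$.
\end{proof}

\begin{remark}
\label{Rem:Bramble}
This remark is not needed for the proof. The theorem of \cite{ST} provides a scramble in which any two eggs have connected union and every hitting set has more than $\tw(G)$ vertices. Granting this, Corollary~\ref{Cor:TW} reduces to the fact, due to \cite{dbG}, that a cut with $m$ edges separating two eggs gives a hitting set of size at most $m+1$. To see this fact, let the cut edges be $u_jv_j$ with $u_j \in A$, and let $H_i = \{ v_1, \ldots, v_i, u_i, \ldots, u_m \}$ for $1 \leq i \leq m$. Every $H_i$ meets the eggs that cross the cut, $H_1$ meets those inside $A$, and $H_m$ meets those inside $A^c$. Take the largest $i$ for which $H_i$ meets all eggs inside $A$. If $H_i$ misses an egg $E' \subseteq A^c$, then $i<m$ and $H_{i+1}$ misses an egg $E \subseteq A$. An edge $u_jv_j$ from $E$ to $E'$ then has both $j > i$ and $j \leq i$. So $H_i$ is a hitting set.
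\end{remark}

\section{Gonality and Scrambles}
\label{Sec:Gon}

The second inequality depends only on the fact that a vertex which does not fire cannot lose chips.

\begin{lemma}
\label{Lem:Zero}
Let $D$ be an effective divisor and let $g \colon V \to \mathbb{Z}_{\geq 0}$. Then $D + \Delta g$ is nonnegative at every zero of $g$. If a connected set $E$ meets $\Supp(D)$ and contains a zero of $g$, then $D + \Delta g$ is positive somewhere on $E$.
\end{lemma}

\begin{proof}
If $g(v) = 0$, then $\Delta g(v) = \sum_{vw} g(w) \geq 0$. This proves the first statement, and also the second when $g$ vanishes on all of $E$. Otherwise $E$ contains adjacent vertices $v$ and $w$ with $g(v) = 0 < g(w)$, and then $\Delta g(v) > 0$.
\end{proof}

\begin{theorem}
\label{Thm:Gon}
We have $\sn(G) \leq \gon(G)$.
\end{theorem}

\begin{proof}
Fix a scramble $\scr$ and a divisor of positive rank. Let $D$ be an equivalent effective divisor whose support meets as many eggs as possible. If it meets all of them, then $\deg(D) \geq \vert \Supp(D) \vert \geq \Vert \scr \Vert$.

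Otherwise it misses an egg $E$. By positive rank, some effective divisor $D' = D + \Delta f$ has support meeting $E$. Add a constant to $f$ so that $\max_E f = 0$, write $f^{\pm} = \max \{ \pm f, 0 \}$, and set
\[
D'' = D + \Delta f^+ = D' + \Delta f^- .
\]
Every vertex is a zero of $f^+$ or of $f^-$, so $D''$ is effective by Lemma~\ref{Lem:Zero}. Since $f^-$ has a zero on $E$, the lemma also shows that $\Supp(D'')$ meets $E$. By the choice of $D$, some egg $E'$ must then meet $\Supp(D)$ but not $\Supp(D'')$, and by the lemma again, $f^+$ has no zero on $E'$. The set $A = \{ v \mid f(v) > 0 \}$ therefore contains $E'$, while $A^c$ contains $E$. When we sum $D - D' = -\Delta f$ over $A$, the edges inside $A$ cancel, leaving
\[
\deg(D) \geq \sum_{u \in A} \big( D(u) - D'(u) \big) = \sum_{\substack{\text{edges } uv \\ u \in A,\ v \notin A}} \big( f(u) - f(v) \big) \geq \vert E(A,A^c) \vert \geq \Vert \scr \Vert . \qedhere
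\]
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main}.

\section{Examples}

We close by carrying out each construction on a cycle, where all three invariants equal $2$.

\begin{example}
On the $4$-cycle $abcd$, take $E = X' = \{ a,b \}$ and $E' = X = \{ c,d \}$, with a single bag showing that each of $X$ and $X'$ is thin. The only split is $(E, \emptyset, E')$, with edges $ad$ and $bc$. Lemma~\ref{Lem:Splice} produces the path of bags $\{ a,b \}$, $\{ a,b,d \}$, $\{ b,c,d \}$, $\{ c,d \}$. Here $E$ and $E'$ are adjacent, so no set of other vertices separates them. This is why splits are allowed to cut edges.
\end{example}

\begin{example}
On the $6$-cycle $w_0 \cdots w_5$, let $D = 2w_0$, $D' = 2w_3$, and $E = \{ w_1, w_2, w_3 \}$. The normalized function $f$ takes the values $1, 0, -1, -2, -1, 0$, so $D'' = w_1 + w_5$. Its support meets $E$, as well as every connected set containing $w_0$ other than $A = \{ w_0 \}$. The one set that is lost is separated from $E$ by a cut with $\deg(D) = 2$ edges.
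\end{example}

\end{document}
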